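# Short and Long Memory of Stable Random Fields Indexed by Arbitrary Countable Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** On $\mathbb Z^d$, the maxima of a stationary symmetric $\alpha$-stable random field grow more slowly than in the i.i.d. case exactly when the underlying nonsingular action is conservative. We extend this theorem to every countable group. Either the maxima have a smaller order over the balls of some invariant metric, or they have the i.i.d. order and a Fréchet limit over all sequences of finite sets, after one fixed thickening. The first case occurs exactly when the product of the action with some amenable measure-preserving action is conservative. This transition coincides with the Hopf decomposition for all actions if and only if the group is amenable. We also determine the groups on which all amenable actions, and hence all Poisson boundaries, give maxima of the i.i.d. order. They are characterized by a product set inequality. They include all acylindrically hyperbolic groups and all finitely generated groups with positive first $\ell^2$-Betti number, but no cocompact lattice of higher rank.

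## 1. Introduction

Let $G$ be a countably infinite group and $0<\alpha<2$. A random field $\{X_t\}_{t\in G}$ is symmetric $\alpha$-stable (S$\alpha$S) if each finite linear combination of its values has a characteristic function of the form $\exp(-\sigma^\alpha|\theta|^\alpha)$. It is stationary if left translations preserve its law. By the work of Rosiński [20, 21], such a field is generated by a nonsingular action of $G$.

Samorodnitsky [23] for $\mathbb Z$, and Roy and Samorodnitsky [22] for $\mathbb Z^d$, proved that the maxima over large cubes have smaller than i.i.d. order if and only if the action is conservative. This phase transition is used to separate long from short memory. Sarkar and Roy [25] showed that every word metric on a finitely generated group has a phase transition, and that on free groups it lies elsewhere: the action on the boundary is conservative, yet generates maxima of the i.i.d. order. Athreya, Mj and Roy [4] went on to study Patterson–Sullivan measures in several geometric settings.

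Three questions come out of these papers.

1. What is the ergodic theoretic meaning of the transition on a general group [25, Section 3]?
2. For which groups does it differ from the Hopf decomposition? This question is due to Samorodnitsky [25, Section 4.4].
3. Which conservative actions give maxima of the i.i.d. order [4, Question 1.1], and why do boundaries do so?

The decomposition in [25] is defined through a chosen metric. We show that there is a canonical one, which needs no such choice, and we answer the three questions for it.

- Theorem 3.1 identifies long memory with conservativity of the product with an amenable measure-preserving action.
- Theorem 3.2 shows that the answer to the second question is: exactly the non-amenable groups.
- Theorem 4.1 shows that all amenable actions have short memory exactly when $|AKB|\ge c|A||B|$ for a fixed finite set $K$ and all finite $A,B\subset G$. Theorem 4.2 verifies this inequality for two large classes of groups.

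The short memory conclusions hold in particular for every word metric. We do not settle Samorodnitsky's question for a prescribed word metric on an amenable group.

The main tool is a symmetric pairing between sets in two measure-preserving actions. One inequality for this pairing (Lemma 5.2), read in its two directions, drives both Theorem 3.1 and Theorem 4.1. Its proof uses Namioka's level set trick. It is related to the theorem of Bevilacqua and Bowen [7] that amenable infinite measure-preserving actions are limits of regular ones; they also study conservative products, in connection with cost. Strong conservativity, introduced by Björklund, Kosloff and Vaes [8], turns out to be a close relative of our condition (Proposition 3.3). Other borrowed ideas are credited where they are used.

Section 2 contains background. The results are stated in Sections 3 and 4 and proved in Sections 5 and 6. Throughout, finite subsets of $G$ are nonempty, measure spaces are standard and $\sigma$-finite, measurable sets are compared modulo null sets, and $1/\infty=0$.

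## 2. Background

We write actions on the right. For a nonsingular action $\phi_t(s)=st$ on $(S,m)$, put $w_t=d(m\circ\phi_t)/dm$, so that $w_{ut}(s)=w_u(s)w_t(su)$. Every stationary S$\alpha$S field has a representation
$$X_t=\int_S f_t\,d\Lambda,\qquad f_t(s)=c_t(s)\,w_t(s)^{1/\alpha}f(st).$$
Here $\Lambda$ is an S$\alpha$S random measure with control measure $m$, $f\in L^\alpha(m)$, and $c_t$ is a $\pm1$-valued cocycle [20, 21, 25]. For finite $F\subset G$ set
$$M(F)=\max_{t\in F}|X_t|,\qquad b(F)=b(F;f)=\Big(\int_S\max_{t\in F}|f_t|^\alpha\,dm\Big)^{1/\alpha}.$$
The number $b(F)$ depends only on the law of the field, and $b(F)^\alpha\le|F|\,\|f\|_\alpha^\alpha$, with equality for i.i.d. fields. Let $\xi_\alpha$ have distribution function $\exp(-x^{-\alpha})$, $x>0$, and let $\mathfrak C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$.

An action is *conservative* if there is no set $W$ of positive measure such that each $s\in W$ satisfies $st\in W$ for only finitely many $t$. For torsion-free groups this says that there is no wandering set. The Hopf decomposition is $S=\mathcal C\cup\mathcal D$, where $\mathcal C$ is the largest invariant set on which the action is conservative. The positive part $\mathcal P$ is the largest invariant set carrying an equivalent finite invariant measure.

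An action on $Z$ is *amenable* if there are probability vectors $\zeta_n(z,\cdot)$ on $G$, measurable in $z$, such that
$$\sum_{g\in G}|\zeta_n(zt,t^{-1}g)-\zeta_n(z,g)|\to0\quad\text{for all }t\text{ and almost all }z.\tag{2.1}$$
This is equivalent to Zimmer's definition; see [3]. Extensions of amenable actions are amenable, and the action on a point is amenable if and only if $G$ is. Examples include:

- the Poisson boundary of a random walk [29];
- the boundary of a hyperbolic group [2] or of a Kleinian group, with any quasi-invariant measure;
- the Thurston boundary for a mapping class group, with the Thurston measure [16].

For word balls $E_n$, Sarkar and Roy split $S$ into invariant sets $\mathcal A$ and $\mathcal B$, such that $b(E_n;f)^\alpha/|E_n|\to0$ exactly when $f$ is supported in $\mathcal B$.

## 3. The phase transition on a general group

**Theorem 3.1.** *Let $G$ act nonsingularly on $(S,m)$.*

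*(i) There is a unique partition of $S$ into invariant sets $\mathcal A_*$ and $\mathcal B_*$ with the following two properties.*

- *(a) There is a proper left-invariant metric on $G$ whose balls $E_n$ satisfy $b(E_n;f)^\alpha/|E_n|\to0$ for every $f\in L^\alpha(m)$ supported in $\mathcal B_*$.*
- *(b) If $f$ is not supported in $\mathcal B_*$, there are a finite set $K$ and $c>0$ such that*
$$b(FK;f)^\alpha\ge c|F|\quad\text{for all finite }F\subset G.$$

*(ii) $\mathcal B_*$ is the largest invariant set $B$ such that the diagonal action on $B\times Z$ is conservative for some amenable measure-preserving action on a nonzero measure space $Z$.*

*(iii) In case (a), $M(E_n)/|E_n|^{1/\alpha}\to0$ in probability. In case (b), for all finite sets $F_n$ with $|F_n|\to\infty$, we have $b(F_nK)^\alpha\asymp|F_nK|$ and*
$$M(F_nK)/b(F_nK)\Rightarrow\mathfrak C_\alpha^{1/\alpha}\xi_\alpha .$$

We say that the field has *long memory* in case (a) and *short memory* in case (b). By (i), this is a property of its law. The thickening by $K$ only discounts accidents, such as a field that is constant along one cyclic subgroup.

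Thickening has no effect on word balls, because $E_nK\subset E_{n+k}$ for some $k$ and $|E_{n+k}|\le|E_n||E_k|$. Short memory therefore gives $\liminf b(E_n)^\alpha/|E_n|>0$ for every word metric. In particular $\mathcal A_*\subset\mathcal A$.

**Theorem 3.2.** *We always have $\mathcal P\subset\mathcal B_*\subset\mathcal C$. The equality $\mathcal B_*=\mathcal C$ holds for all nonsingular actions of $G$ if and only if $G$ is amenable. If $G$ is not amenable, then for each $\epsilon>0$ some conservative action and some $f\ne0$ satisfy*
$$b(F;f)^\alpha\ge(1-\epsilon)|F|\,\|f\|_\alpha^\alpha\quad\text{for all finite }F.$$

Thus the Sarkar–Roy and Hopf decompositions differ on every finitely generated non-amenable group, for every generating set.

Following [8], an action on a probability space is *strongly conservative* if $J(\eta_n)\to0$ for some probability vectors $\eta_n$ on $G$. After a change of variables, the functional of [8] reads
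$$J(\eta)=\int\frac{\sum_t(\eta(t)w_t)^2}{\sum_t\eta(t)w_t}\,dm .$$
The *Maharam extension* of the action on $S$ is the measure-preserving action $(s,a)t=(st,a/w_t(s))$ on $S^*=S\times(0,\infty)$, with measure $m^*=m\otimes\mathrm{Leb}$.

**Proposition 3.3.** *$\mathcal B_*=S$ if and only if the Maharam extension, with an equivalent probability measure, is strongly conservative.*

Example 4.4 shows that the extension cannot be replaced by the action itself.

## 4. Fields generated by boundary actions

### 4.1. The classification

We say that $G$ has *full product growth* if there are a finite set $K$ and $c>0$ such that
$$|AKB|\ge c\,|A|\,|B|\quad\text{for all finite }A,B\subset G.\tag{4.1}$$

**Theorem 4.1.** *For every amenable action, every $f$ and every finite $F$,*
$$b(F;f)^\alpha\ge\|f\|_\alpha^\alpha\,\inf_{B\text{ finite}}\frac{|FB|}{|B|}.\tag{4.2}$$
*Moreover, the following are equivalent.*

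1. *$G$ has full product growth.*
2. *There are $K$ and $c>0$ such that $b(FK;f)^\alpha\ge c|F|\,\|f\|_\alpha^\alpha$ for all amenable actions, all $f$ and all finite $F$.*
3. *Every nonzero field generated by an amenable action has short memory.*

**Theorem 4.2.** *The following groups have full product growth:*

*(i) acylindrically hyperbolic groups;*

*(ii) finitely generated groups with a free probability-preserving action of cost greater than one, and in particular those with positive first $\ell^2$-Betti number.*

The class in (i) contains the non-elementary hyperbolic and Kleinian groups, the mapping class groups of closed surfaces of genus at least two, and $\mathrm{Out}(F_d)$ for $d\geq2$ [19]. Part (ii) is a two-set version of Slutsky's criterion for fixed price one [26].

**Corollary 4.3.** *Let $G$ have full product growth and act amenably on a probability space, with each $w_t$ bounded. Then*
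$$\int\max_{t\in F}w_t\,dm\asymp|F|\quad\text{uniformly over finite }F.$$
*The field with $f\equiv1$ satisfies $M(F_n)/b(F_n)\Rightarrow\mathfrak C_\alpha^{1/\alpha}\xi_\alpha$ whenever $|F_n|\to\infty$.*

### 4.2. Examples

**Example 4.4.** In the free group of rank $d\ge2$ we have $|E_1B|\ge(2d-1)|B|$, since the Cayley graph is a $2d$-regular tree. By (4.2), every amenable action satisfies
$$b(E_n)^\alpha\ge(2d-1)^n\|f\|_\alpha^\alpha .$$
The boundary field of [25] attains equality, so it has the smallest possible $b(E_n)$ in this class.

Its action is nevertheless strongly conservative. Let $\eta_n$ be the average of the uniform distributions on the spheres of radii $1,\dots,n$. Since $w_t\le(2d-1)^{|t|}$, we get $\eta_n(t)w_t\le1/n$, and so $J(\eta_n)\le1/n$.

**Example 4.5.** Let $G$ be a non-elementary Kleinian group with critical exponent $v$, acting on its limit set with a Patterson–Sullivan measure. Let $E_n=\{t:d(o,to)\le n\}$. In [4], $b(E_n;1)^\alpha$ is compared with $e^{vn}$, and the outcome depends on whether the Bowen–Margulis measure is finite. Corollary 4.3 gives $b(E_n;1)^\alpha\asymp|E_n|$ in both cases. So that dichotomy reflects only the size of $|E_n|e^{-vn}$. Compared with an i.i.d. field on the same index set, the maxima always have full order.

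**Example 4.6.** Let $G$ be a cocompact lattice acting on a symmetric space of noncompact type and rank $r\ge2$. Orbit balls satisfy $|E_n|\asymp n^{(r-1)/2}e^{vn}$ [17], and $E_nKE_n\subset E_{2n+k}$ for some $k$. Hence (4.1) fails.

On the Furstenberg boundary, with its visual measure, $w_t\le e^{v\,d(o,to)}$. Therefore $b(E_nK;1)^\alpha\le e^{v(n+k)}=o(|E_n|)$ for every $K$. The boundary field has long memory, although it has non-vanishing extremal cocycle growth in the normalization of [4].

### 4.3. Open problems

We do not decide whether every amenable group of exponential growth has an action with $\mathcal A\ne\mathcal D$ for a given word metric. We also do not know whether every group with full product growth has an action with $\mathcal B_*\neq\mathcal P$.

## 5. Proofs of the results of Section 3

We first reduce the study of $M(F)$ to that of $b(F)$.

**Lemma 5.1.** *On a suitable probability space there are variables $M^*(F)$, distributed as $\mathfrak C_\alpha^{1/\alpha}b(F)\xi_\alpha$, such that $(M(F)-M^*(F))/|F|^{1/\alpha}\to0$ in probability as $|F|\to\infty$.*

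*Proof.* Use the Poisson representation $X_t=\sum_ix_if_t(s_i)$, where the points $(x_i,s_i)$ have intensity $\frac12\mathfrak C_\alpha\alpha|x|^{-1-\alpha}dx\,dm$ and the sum is a symmetric Poisson integral [24]. The variable $M^*(F)=\max_{t\in F}\sup_i|x_if_t(s_i)|$ has the stated law.

Put $u=|F|^{1/\alpha}$ and fix $\epsilon\in(0,1)$. For each $t$, the nonzero terms $x_if_t(s_i)$ form a symmetric Poisson process with tail $\mathfrak C_\alpha\|f\|_\alpha^\alpha x^{-\alpha}$. The probability that two of them exceed $\epsilon u$ in modulus is $O_\epsilon(|F|^{-2})$.

The sum $\rho_t$ of the terms of modulus at most $\epsilon u$ has cumulants $O((\epsilon u)^{j-\alpha})$ for $j=2,4$. Its fourth moment therefore gives
$$\mathbb P(|\rho_t|>\sqrt\epsilon\,u)=O(\epsilon^{2-\alpha}|F|^{-1})+O_\epsilon(|F|^{-2}).$$
By a union bound over $t\in F$, we have $|M(F)-M^*(F)|\le(\sqrt\epsilon+\epsilon)u$ outside an event of probability $O(\epsilon^{2-\alpha})+O_\epsilon(|F|^{-1})$. Let $|F|\to\infty$ and then $\epsilon\to0$. ∎

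### 5.1. A pairing

Let $G$ preserve measures $\mu$ on $Y$ and $\nu$ on $Z$, and let $U\subset Y$ and $V\subset Z$ have finite measure. Write $R_U(y)=\{t:yt\in U\}$, so that $R_U(yt)=t^{-1}R_U(y)$. For $e\in A\subset G$ put
$$\Phi_U(A)=\int_U\frac{d\mu(y)}{|R_U(y)\cap A|}.$$
This decreases as $A$ grows. Define the symmetric pairing
$$\langle U,V\rangle=\int_{U\times V}\frac{d\mu(y)\,d\nu(z)}{|R_U(y)\cap R_V(z)|}=\int_V\Phi_U(R_V(z))\,d\nu(z).$$

We regard a finite set $F$ as a subset of $G$ with counting measure and the right regular action, so that $R_F(t)=t^{-1}F$. For $t\in F$, invariance of $\mu$ gives
$$\Phi_U(t^{-1}F)=\int_{Ut^{-1}}\frac{d\mu(y)}{|R_U(y)\cap F|}.\tag{5.1}$$
Summing over $t$,
$$\langle U,F\rangle=\sum_{t\in F}\Phi_U(t^{-1}F)=\mu(UF^{-1}).\tag{5.2}$$
Finally set
$$\theta(U)=\inf_{F\text{ finite}}\frac{\mu(UF^{-1})}{|F|}.$$
It satisfies $\theta(U)\le\theta(U')+\mu(U\setminus U')$.

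**Lemma 5.2.** *If the action on $Z$ is amenable, then $\langle U,V\rangle\ge\theta(U)\,\nu(V)$.*

*Proof.* Take $\zeta_n$ as in (2.1). For $r>0$ define
$$A_n(z,r)=\{t\in R_V(z):\zeta_n(zt,t^{-1})>r\},$$
$$A_n'(z,g,r)=\{u\in R_V(z):\zeta_n(zu,u^{-1}g)>r\}.$$
Then $t^{-1}A_n(z,r)=A_n'(zt,t^{-1},r)$. Also, $t\in A_n(z,r)$ exactly when $zt\in V$ and $r<\zeta_n(zt,t^{-1})$. Substituting $z$ for $zt$ and $g$ for $t^{-1}$, we obtain for every measurable $\Psi\ge0$
$$\int_Z\int_0^\infty\sum_{t\in A_n(z,r)}\Psi(t^{-1}A_n(z,r))\,dr\,d\nu=\int_V\sum_g\int_0^{\zeta_n(z,g)}\Psi(A'_n(z,g,r))\,dr\,d\nu.\tag{5.3}$$

With $\Psi=1$ this says that $\iint|A_n|\,dr\,d\nu=\nu(V)$, so $A_n$ is almost everywhere finite. With $\Psi=\Phi_U$, (5.2) shows that the left side of (5.3) is at least $\theta(U)\nu(V)$.

For the right side, fix $z\in V$ and choose $(g,r)$ uniformly from the region $0<r<\zeta_n(z,g)$, which has mass one. The random set $A_n'$ contains $e$. It omits a given $u\in R_V(z)$ with probability at most $\sum_g|\zeta_n(zu,u^{-1}g)-\zeta_n(z,g)|$, which tends to zero for almost every $z$. Hence, for each finite $Q\ni e$,
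$$\limsup_n\mathbb E\,\Phi_U(A_n')\le\Phi_U(R_V(z)\cap Q).$$
As $Q\uparrow G$, the bound decreases to $\Phi_U(R_V(z))$. Since $\Phi_U\le\mu(U)$, Fatou's lemma shows that the right side of (5.3) has upper limit at most $\langle U,V\rangle$. ∎

**Lemma 5.3.** *If $\theta(U)=0$ and $\epsilon>0$, there is a finite set $F\ni e$ such that $\mu(U(QF)^{-1})\le\epsilon|QF|$ for every finite $Q$.*

*Proof.* We claim that some finite $F$ satisfies $\Phi_U(t^{-1}F)\le\epsilon$ for all $t\in F$. Otherwise, removing one point at a time, we can enumerate any finite $F$ as $t_1,\dots,t_N$ with $\Phi_U(t_i^{-1}\{t_1,\dots,t_i\})>\epsilon$ for all $i$.

Put $N(y)=|R_U(y)\cap F|$. This function has integral $|F|\mu(U)$ and support $UF^{-1}$. By (5.1) and the Cauchy–Schwarz inequality,
$$\epsilon|F|<\int\sum_{j=1}^{N(y)}\frac1j\,d\mu\le2\int\sqrt{N(y)}\,d\mu\le2\sqrt{|F|\,\mu(U)\,\mu(UF^{-1})}.$$
As $F$ is arbitrary, this contradicts $\theta(U)=0$, and the claim follows.

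After a left translation we may assume $e\in F$. If $x=qt$ with $q\in Q$ and $t\in F$, then $x^{-1}QF\supset t^{-1}F$, so $\Phi_U(x^{-1}QF)\le\epsilon$. Now apply (5.2). ∎

**Lemma 5.4.** *There is an invariant set $Y_0\subset Y$ such that a set $U$ of finite measure lies in $Y_0$ if and only if $\theta(UK^{-1})=0$ for all finite $K$.*

*Proof.* Call such a set $U$ *thin*. Subsets and translates of thin sets are thin, and so is $UK^{-1}$.

Let $U_1$ and $U_2$ be thin. Take $F$ from Lemma 5.3 for $U_1$, and then $Q$ with $\mu(U_2F^{-1}Q^{-1})\le\epsilon|Q|\le\epsilon|QF|$. Testing with $QF$ gives $\theta(U_1\cup U_2)\le2\epsilon$. The same applies to $U_1K^{-1}$ and $U_2K^{-1}$, so $U_1\cup U_2$ is thin.

By exhaustion, some countable union $Y_0$ of thin sets contains every thin set, and it is invariant. A subset of $Y_0$ of finite measure is approximated in measure by thin sets, so $\theta$ vanishes on it. By invariance of $Y_0$, every such subset is thin. ∎

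### 5.2. Building amenable actions

We use the $(C,F)$-construction of rank-one actions; see [10]. Fix finite sets $G_n\uparrow G$ containing $e$, and let $D_0=\{e\}$. Choose finite sets $C_n$ inductively so that the sets $cD_{n-1}$, $c\in C_n$, are disjoint, and put $D_n=C_nD_{n-1}G_n$.

The disjointness requirement costs little. By maximality, every finite $C$ has a subset $C_n$ satisfying it with
$$|C_n|\ge|C|/|D_{n-1}|^2.\tag{5.4}$$

**Lemma 5.5.** *For any such choice there are an amenable measure-preserving action on a nonzero space $(Z,\nu)$ and sets $Z_n\uparrow Z$ of finite measure with the following property. For every set $U$ of finite measure in any measure-preserving action,*
$$\langle U,Z_{n-1}\rangle\le\mu(UD_{n-1}^{-1}C_n^{-1})/|C_n|.$$

*Proof.* Let $Z_n=D_n\times\prod_{j>n}C_j$. Give each point of $D_n$ mass $(|C_1|\cdots|C_n|)^{-1}$, and each $C_j$ its uniform probability. The map
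$$(g,c_n,c_{n+1},\dots)\mapsto(c_ng,c_{n+1},\dots)$$
embeds $Z_{n-1}$ in $Z_n$ and preserves measure. Let $Z$ be the increasing union.

Each $z\in Z$ has a $D_n$-coordinate $g_n(z)$ for large $n$. For each $t$, eventually $g_n(z)t\in D_n$. Define $zt$ by replacing $g_n(z)$ with $g_n(z)t$. The result does not depend on the large $n$ used, because the embeddings multiply on the left. This defines a measure-preserving action. It is amenable: in (2.1), let $\zeta_n(z,\cdot)$ be the point mass at $g_n(z)^{-1}$ on $Z_n$, and at $e$ elsewhere.

Finally, $Z_{n-1}=\{z\in Z_n:g_n(z)\in C_nD_{n-1}\}$. On this set, $R_{Z_{n-1}}(z)\supset g_n(z)^{-1}C_nD_{n-1}$. Hence
$$\langle U,Z_{n-1}\rangle\le\frac{\langle U,C_nD_{n-1}\rangle}{|C_1|\cdots|C_n|},$$
and (5.2) finishes the proof. ∎

**Lemma 5.6.** *Suppose that sets $V_n$ of finite measure increase to $Y$ and that $\int_{V_n}|R_{V_n}|^{-1}d\mu\to0$. Then the action on $Y$ is conservative.*

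*Proof.* Otherwise there are a constant $L$ and a set $W$ of positive measure, contained in $V_n$ for large $n$, with $|R_W|\le L$ on $W$. Since $|R_W|$ is invariant, the bound holds everywhere.

For an invariant function $\kappa\ge0$ we have
$$\int_W\kappa\,|R_{V_n}|\,d\mu=\int_{V_n}\kappa\,|R_W|\,d\mu,$$
because both sides equal $\sum_t\int_{W\cap V_nt^{-1}}\kappa\,d\mu$. Taking $\kappa=1$ shows that $R_{V_n}$ is finite almost everywhere on $W$. Taking $\kappa=|R_{V_n}|^{-1}$ on the saturation of $V_n$ then gives
$$\mu(W)\le L\int_{V_n}|R_{V_n}|^{-1}d\mu\to0,$$
a contradiction. ∎

### 5.3. Proof of Theorem 3.1

We work in the Maharam extension $(Y,\mu)=(S^*,m^*)$. Put $U_f=\{(s,a):a<|f(s)|^\alpha\}$. Then $(s,a)t\in U_f$ exactly when $a<|f_t(s)|^\alpha$. Hence
$$b(F;f)^\alpha=m^*(U_fF^{-1}),\qquad U_fK^{-1}=U_{f'},\quad\text{where }f'=\max_{k\in K}|f_k|.\tag{5.5}$$

The dilations $(s,a)\mapsto(s,\lambda a)$ commute with the action and multiply $m^*$ by a constant. They therefore preserve the set $Y_0$ of Lemma 5.4. By Fubini's theorem, $Y_0=\mathcal B_*\times(0,\infty)$ for an invariant set $\mathcal B_*$. Let $\mathcal A_*=S\setminus\mathcal B_*$, and fix sets $U_n\uparrow Y_0$ of finite measure.

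*Part (i).* If $f$ is not supported in $\mathcal B_*$, then $c=\theta(U_fK^{-1})>0$ for some $K$. This is (b).

For (a), take $F_n$ from Lemma 5.3 for $U_n$ and $\epsilon=1/n$. Let $E_0=\{e\}$ and $E_n=F_n^{-1}Q_nF_n$, where $Q_n$ is a finite symmetric set containing $E_{n-1}E_{n-1}\cup G_n$. The sets $E_n$ are symmetric, exhaust $G$, and satisfy $E_{n-1}E_{n-1}\subset E_n$. So $|g|=\min\{n:g\in E_n\}$ is a proper length function with balls $E_n$. If $f$ is supported in $\mathcal B_*$, then
$$b(E_n;f)^\alpha/|E_n|\le1/n+m^*(U_f\setminus U_n)\to0.$$

For uniqueness, no $f$ can both satisfy (b) and be supported in an invariant set with property (a). Indeed, $f'$ would be supported in that set, and $b(E_n;f')=b(E_nK;f)$.

*Part (ii).* Suppose that $B\times Z$ is conservative, with $Z$ as in the statement. Let $f$ be supported in $B$. We show that $\theta(U_f)=0$. Applied to all the functions $f'$ in (5.5), this gives $B\subset\mathcal B_*$.

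Suppose $\theta(U_f)>0$, and take $V\subset Z$ with $0<\nu(V)<\infty$. By Lemma 5.2, $\langle U_f,V\rangle>0$. Put $h_t(s,z)=|f_t(s)|^\alpha\mathbf 1_V(zt)$. For a set of $(s,z)\in B\times Z$ of positive measure, some level $a>0$ is then exceeded by finitely many $h_t(s,z)$, and by at least one. At such points, $t\mapsto h_t$ has a finite nonempty set of maximizers.

Let $W\subset B\times Z$ be the set of points at which the set of maximizers is finite and contains $e$. Since $h_{ut}(s,z)=w_u(s)h_t(su,zu)$, the translates of $W$ cover the previous set, so $W$ has positive measure. By the same identity, the return times to $W$ of a point of $W$ are its maximizers. This contradicts conservativity.

Conversely, $\theta(U_nD_{n-1}^{-1})=0$ for every finite $D_{n-1}$. Using (5.4), we can therefore choose the $C_n$ so that $m^*(U_nD_{n-1}^{-1}C_n^{-1})\le|C_n|/n$. Lemma 5.5 provides an amenable $Z$ with $\langle U_n,Z_{n-1}\rangle\le1/n$. Lemma 5.6, applied to the sets $U_n\times Z_{n-1}$, shows that $Y_0\times Z$ is conservative. So is its factor $\mathcal B_*\times Z$, because a set with finitely many returns lifts to a set with finitely many returns.

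*Part (iii).* In case (b), $c|F_nK|/|K|\le b(F_nK)^\alpha\le|F_nK|\,\|f\|_\alpha^\alpha$. Both limits now follow from Lemma 5.1. ∎

### 5.4. Proof of Theorem 3.2

On $\mathcal P$ we may take $m$ finite and invariant. Then $b(F;\mathbf 1_{\mathcal P})$ is bounded, so $\mathcal P\subset\mathcal B_*$. A factor of a conservative action is conservative, so Theorem 3.1(ii) gives $\mathcal B_*\subset\mathcal C$. If $G$ is amenable, taking $Z$ to be a point gives $\mathcal C\subset\mathcal B_*$.

Now let $G$ be non-amenable. We use the intensity measure of random interlacements [27, 28]. By Kesten's theorem [15], after passing to a convolution power, there is a symmetric random walk whose transition operator $P$ has norm $\rho$ on $\ell^2(G)$ as small as we wish.

Let $\mathbb P_g$ be the law of the two-sided walk $(\omega_n)_{n\in\mathbb Z}$ with $\omega_0=g$. The measure $\Pi=\sum_g\mathbb P_g$ is invariant under the time shift and under the action $(\omega t)_n=t^{-1}\omega_n$. It is carried by paths that visit each point finitely often.

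On these paths the shift has a measurable fundamental domain: enumerate $G$, and put time zero at the first visit to the lowest-numbered point of the path. So the space $Y$ of paths modulo the shift has a $G$-invariant measure $\mu$, determined by
$$\int_Y\sum_{\omega\in y}\psi(\omega)\,d\mu(y)=\int\psi\,d\Pi .$$

Let $U$ be the set of trajectories visiting $e$. Then $R_U(y)$ is the range of $y$. If $L_F$ is the number of visits to $F$, the choice $\psi=\mathbf 1_{\{\omega_0\in F\}}/L_F$ gives
$$\mu(UF^{-1})=\sum_{t\in F}\mathbb E_t[1/L_F].$$
In particular $\mu(U)\le1$. Moreover,
$$\sum_{t\in F}\mathbb E_tL_F=\sum_{n\in\mathbb Z}(P^{|n|}\mathbf 1_F,\mathbf 1_F)_{\ell^2}\le\frac{1+\rho}{1-\rho}|F|.$$
By Jensen's inequality, $\mu(UF^{-1})\ge\frac{1-\rho}{1+\rho}|F|$. This is the required bound for $f=\mathbf 1_U$.

All ranges are infinite, so Lemma 5.6 with $V_n=UG_n^{-1}$ shows that the action is conservative. ∎

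### 5.5. Proof of Proposition 3.3

For an action on a probability space put $\Sigma=\sum_t\eta(t)w_t$ and $\Xi=\max_t\eta(t)w_t$. Since $\int\Sigma=1$,
$$\Big(\int\Xi\Big)^2\le\int\frac{\Xi^2}{\Sigma}\le J(\eta)\le\int\Xi .$$
The functional $N_\eta(h)=\int\max_t\eta(t)w_t|h\circ\phi_t|$ is a monotone seminorm bounded by $\|h\|_1$. By truncation, $J(\eta_n)\to0$ if and only if $N_{\eta_n}(h)\to0$ for all $h\in L^1$. The latter condition is unchanged when the measure is replaced by an equivalent $\sigma$-finite one.

On $(S^*,m^*)$, with $F_r=\{t:\eta(t)>r\}$, we have
$$N_\eta(\mathbf 1_U)=\int_0^\infty m^*(UF_r^{-1})\,dr\ge\theta(U).$$
So strong conservativity forces $Y_0=S^*$. Conversely, if $Y_0=S^*$, the uniform distributions on the balls $E_n$ of Section 5.3 satisfy $N_{\eta_n}(\mathbf 1_U)\to0$ for all $U$ of finite measure. By density, $N_{\eta_n}(h)\to0$ for all $h\in L^1$. ∎

## 6. Proofs of the results of Section 4

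### 6.1. Proof of Theorem 4.1

The Maharam extension of an amenable action is amenable. Apply Lemma 5.2 with the roles reversed, taking $(Y,U)=(G,F)$ and $(Z,V)=(S^*,U_f)$. By (5.2) and (5.5),
$$b(F;f)^\alpha=\langle U_f,F\rangle=\langle F,U_f\rangle\ge\theta(F)\,\|f\|_\alpha^\alpha .$$
Here $\theta(F)=\inf_B|FB^{-1}|/|B|$, which proves (4.2). Replacing $F$ by $FK$ shows that 1 implies 2, and clearly 2 implies 3.

Suppose that 1 fails. Given $D_{n-1}$, there are finite sets $A_n$ and $C$ with
$$|A_nD_{n-1}^{-1}C^{-1}|\le\frac{|A_n||C|}{n|D_{n-1}|^2}.$$
Choose $C_n\subset C$ as in (5.4). The amenable action of Lemma 5.5 then satisfies
$$\nu(Z_{n-1}A_n^{-1})=\langle A_n,Z_{n-1}\rangle\le|A_n|/n .$$
So every $V\subset Z$ of finite measure has $\theta(V)\le1/n+\nu(V\setminus Z_{n-1})\to0$. Thus $f=\mathbf 1_{Z_0}$ violates Theorem 3.1(i)(b) for every $K$, and 3 fails. ∎

### 6.2. Proof of Theorem 4.2(i)

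The idea is that a positive proportion of the points of any finite set lie next to an empty cone. This goes back to Benjamini and Eldan [6] and was used in percolation by Hutchcroft [13] and by Choi and Seo [9]. We give a direct proof of the form we need.

By Balasubramanya [5], $G$ has a Cayley graph, for a possibly infinite generating set, that is a quasi-tree on which the action is acylindrical and non-elementary. Acylindricity means that for each $\epsilon$ there are $R$ and $N_0$ such that at most $N_0$ elements move each of two given points at distance at least $R$ by at most $\epsilon$.

Write $|x|$ for word length and $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$. Note that $(x|xy)=|x|-(x^{-1}|y)$. There is $\Delta\geq1$ such that every finite chain satisfies
$$(x_0|x_n)\ge\min_i(x_{i-1}|x_i)-\Delta .\tag{6.1}$$
Indeed, $(x|y)$ is within a constant of the distance from $e$ to a geodesic $[x,y]$. By Manning's bottleneck property [18], $[x_0,x_n]$ lies within bounded distance of $\bigcup_i[x_{i-1},x_i]$.

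As in [14], let $x\wedge y$ be the supremum of $\min_i(x_{i-1}|x_i)$ over all chains from $x$ to $y$. Then
$$(x|y)\le x\wedge y\le(x|y)+\Delta,\qquad x\wedge z\ge\min(x\wedge y,\,y\wedge z).$$

Choose three independent loxodromic elements and let $k_1,k_2,k_3$ be their $N$th powers. There is $C\geq0$, independent of $N$, with $(k_i|k_j)\le C$ and $(k_i^{-1}|k_j^{-1})\le C$ for $i\ne j$. Put $D=C+\Delta$. By (6.1), for each $x$ at most one index has $(x|k_i)>D$, and at most one has $(x|k_i^{-1})>D$.

Let $R$ and $N_0$ be the acylindricity constants for $\epsilon=6D$. Take $N$ so large that $L=\min_i|k_i|$ satisfies $L\ge8D$ and $\lfloor L/2\rfloor\ge R$. We prove (4.1) with $K=\{k_ik_j:1\le i,j\le3\}$.

For each $a\in A$ select two indices $i$ with $(a^{-1}|k_i)\le D$. For these, $|ak_i|\ge|a|+|k_i|-2D$. Define the two *cones of $a$* by
$$O(a,i)=\{y:\ y\wedge ak_i\ge|a|+L/2\}.$$

**Step 1: each cone contains at least $|B|/3$ elements of $AKB$.** Put $x=ak_i$ and let $b\in B$. Choose $j$ with $(x^{-1}|k_j)\le D$ and $(k_j^{-1}|b)\le D$. Then $(k_j|k_jb)\ge L-D>2D$, so (6.1) forces $(x^{-1}|k_jb)\le2D$. Therefore
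$$(x|xk_jb)\ge|a|+L-4D\ge|a|+L/2,$$
and $xk_jb\in O(a,i)$. One value of $j$ serves for at least a third of $B$.

**Step 2: nesting.** The two cones of $a$ are disjoint, because $ak_i\wedge ak_j\le|a|+(k_i|k_j)+\Delta\le|a|+D$. Both lie in $\{y:y\wedge a\ge|a|-D\}$, because $(a|ak_i)\ge|a|-D$. Consequently, if $|a'|\ge|a|+L$ and one cone of $a'$ meets $O(a,i)$, then both cones of $a'$ are contained in $O(a,i)$.

**Step 3: elements of equal length.** If $|a|=|a'|$, a cone of $a$ and a cone of $a'$ are equal or disjoint. Suppose that $O(a,i)=O(a',i)$. Let $v$ lie on a fixed geodesic from $e$ to $k_i$, with $|v|\le L/2$. Then $|av|\ge|a|+|v|-2D$, and hence $(av|ak_i)\ge|a|+|v|-2D$. The same holds for $a'$.

Since $ak_i\wedge a'k_i\ge|a|+L/2$, we get $(av|a'v)\ge|a|+|v|-3D$. So the distance between $av$ and $a'v$ is at most $6D$. Taking $v=e$ and $|v|=\lfloor L/2\rfloor$, acylindricity leaves at most $N_0$ possibilities for $a^{-1}a'$. Hence the cones of $a$ meet cones of at most $6N_0$ elements of the same length, counting $a$ itself.

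**Step 4: counting.** By Step 3, there is $A'\subset A$ with $|A'|\ge|A|/(6N_0L)$ such that all lengths in $A'$ are congruent modulo $L$, and distinct elements of equal length have disjoint cones.

Go through $A'$ in order of increasing length, maintaining a family of disjoint cones. By Step 2, the two cones of the next element meet at most one member of the family. Remove that member if there is one, and add the two new cones. The family grows at each step, so it ends with at least $|A'|$ members. By Step 1,
$$|AKB|\ge\frac{|A||B|}{18N_0L}.\qquad∎$$

### 6.3. Proof of Theorem 4.2(ii)

We adapt the argument of [26]. Let $T$ be a finite symmetric generating set and $K=T\cup\{e\}$. Suppose that (4.1) fails. Given $\tau,\epsilon>0$, take $A$ and $B$ with $|AKB|\le\epsilon|A||B|$.

Mark each element of $G$ red with probability $\min(1,\tau/|A|)$ and blue with probability $\min(1,\tau/|B|)$, all independently. Call $g$ *covered* if $gA^{-1}$ contains a red point and $gB$ contains a blue point. This fails with probability at most $2e^{-\tau}$. Draw the following edges:

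- from each covered $g$ to one red point of $gA^{-1}$, chosen by a fixed ordering of $A$;
- from each uncovered $g$ to all points of $gT$;
- from each red $x$ to all blue points of $xAKB$.

This random graph is an equivariant function of i.i.d. marks. Its expected out-degree is at most $1+2|T|e^{-\tau}+\tau^2\epsilon$.

The graph is connected. To see this, let $t\in T$. If $g$ or $gt$ is uncovered, the two are joined directly. Otherwise they are joined to red points $x$ and $x'$, and any blue $y\in gB$ lies in $xAKB\cap x'AKB$.

Letting $\epsilon\to0$ and then $\tau\to\infty$ shows that the Bernoulli action with continuous base has cost one. By Abért and Weiss [1], all free probability-preserving actions then have cost one. By Gaboriau [12], the first $\ell^2$-Betti number then vanishes. ∎

### 6.4. Proof of Corollary 4.3

The cocycle identity gives
$$\max_{t\in FK}w_t\le\Big(\max_{k\in K}\|w_k\|_\infty\Big)\max_{t\in F}w_t .$$
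Together with Theorem 4.1, this yields $b(F;1)^\alpha\ge c'|F|$ for some $c'>0$ and all finite $F$. The upper bound is trivial, and the limit follows from Lemma 5.1. ∎

## References

1. M. Abért and B. Weiss. Bernoulli actions are weakly contained in any free action. *Ergodic Theory Dynam. Systems* 33 (2013).
2. S. Adams. Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups. *Topology* 33 (1994).
3. C. Anantharaman-Delaroche and J. Renault. *Amenable Groupoids*. L'Enseignement Mathématique, 2000.
4. J. S. Athreya, M. Mj and P. Roy. Stable random fields, Patterson–Sullivan measures and extremal cocycle growth. arXiv:1809.08295.
5. S. Balasubramanya. Acylindrical group actions on quasi-trees. *Algebr. Geom. Topol.* 17 (2017).
6. I. Benjamini and R. Eldan. Convex hulls in the hyperbolic space. *Geom. Dedicata* 160 (2012).
7. E. Bevilacqua and L. Bowen. Metric criteria for fixed price of countable groups. arXiv:2510.05459.
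8. M. Björklund, Z. Kosloff and S. Vaes. Ergodicity and type of nonsingular Bernoulli actions. *Invent. Math.* 224 (2021).
9. I. Choi and D. Seo. Percolation in acylindrically hyperbolic groups. arXiv:2508.08932.
10. A. I. Danilenko and M. I. Vieprik. Rank-one nonsingular actions of countable groups and their odometer factors. arXiv:2401.16397.
11. D. Gaboriau. Coût des relations d'équivalence et des groupes. *Invent. Math.* 139 (2000).
12. D. Gaboriau. Invariants $\ell^2$ de relations d'équivalence et de groupes. *Publ. Math. IHÉS* 95 (2002).
13. T. Hutchcroft. Percolation on hyperbolic graphs. *Geom. Funct. Anal.* 29 (2019).
14. A. Kerr. Tree approximation in quasi-trees. *Groups Geom. Dyn.* 17 (2023).
15. H. Kesten. Full Banach mean values on countable groups. *Math. Scand.* 7 (1959).
16. Y. Kida. The mapping class group from the viewpoint of measure equivalence theory. *Mem. Amer. Math. Soc.* 196 (2008).
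17. G. Knieper. On the asymptotic geometry of nonpositively curved manifolds. *Geom. Funct. Anal.* 7 (1997).
18. J. F. Manning. Geometry of pseudocharacters. *Geom. Topol.* 9 (2005).
19. D. Osin. Acylindrically hyperbolic groups. *Trans. Amer. Math. Soc.* 368 (2016).
20. J. Rosiński. On the structure of stationary stable processes. *Ann. Probab.* 23 (1995).
21. J. Rosiński. Decomposition of stationary $\alpha$-stable random fields. *Ann. Probab.* 28 (2000).
22. P. Roy and G. Samorodnitsky. Stationary symmetric $\alpha$-stable discrete parameter random fields. *J. Theoret. Probab.* 21 (2008).
23. G. Samorodnitsky. Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes. *Ann. Probab.* 32 (2004).
24. G. Samorodnitsky and M. S. Taqqu. *Stable Non-Gaussian Random Processes*. Chapman & Hall, 1994.
25. S. Sarkar and P. Roy. Stable random fields indexed by finitely generated free groups. *Ann. Probab.* 46 (2018).
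26. R. Slutsky. A product-neighbourhood criterion for fixed price one. arXiv:2607.20273.
27. A.-S. Sznitman. Vacant set of random interlacements and percolation. *Ann. of Math.* 171 (2010).
28. A. Teixeira. Interlacement percolation on transient weighted graphs. *Electron. J. Probab.* 14 (2009).
29. R. J. Zimmer. Amenable ergodic group actions and an application to Poisson boundaries of random walks. *J. Funct. Anal.* 27 (1978).
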